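\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The classification of middle tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A middle tunnel is a tunnel of a $(1,1)$-knot that is not an upper or lower
tunnel of any $(1,1)$-position. Cho and McCullough built families of them
by splitting torus knots. We find all middle tunnels and list their slope
invariants. Each comes from iterated splitting of one of the three tunnels
of a torus knot, and some are new. Consequently the invariants of any one
tunnel of a knot decide whether the knot has a $(1,1)$-position. We also
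show that a knot with a middle tunnel has at most two $(1,1)$-positions,
and we prove a conjecture of Morimoto, Sakuma, and Yokota on twisted torus
knots.
\end{abstract}

\maketitle

\section*{Introduction}

A genus-$1$ $1$-bridge position of a knot in $S^3$, or $(1,1)$-position,
provides two tunnels for the knot. Tunnels that arise this way are called
$(1,1)$-tunnels, and all others are called regular. S. Cho and
D. McCullough \cite{CMtree} parametrized all tunnels by slope and binary
invariants, from which regularity can be read at once. Whether the
\emph{knot} has a $(1,1)$-position is a subtler matter, since a
$(1,1)$-knot can also have a regular tunnel. Such a tunnel is called a
middle tunnel.

Most torus knots have one \cite{BRZ,Moriah}. The first examples on other
knots are due to H. Goda, C. Hayashi, and K. Ishihara, following a
suggestion of H. Song \cite{GH}. Cho and McCullough explained them by a
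splitting construction, performed on the middle tunnel of a torus knot, and
calculated the resulting slopes \cite{CMsplit}. In \cite{CMiter} they
obtained many more by iterating it. In the converse direction, Goda and
Hayashi \cite{GH,GH2} proved that a middle tunnel can be slid into the
$(1,1)$-torus, unless one of two exceptional configurations occurs. They
left both exceptions open.

In this paper we determine all middle tunnels.
Theorem~\ref{thm:main} shows that a single geometric construction accounts
for every $(1,1)$-position of every knot with a regular tunnel.
Theorem~\ref{thm:slopes} translates this into invariants. Up to mirror
image, a regular tunnel is a middle tunnel exactly when it is obtained from
a tunnel $\lambda$ of a torus knot $T_{p,q}$ by cablings that all retain
$\lambda$ and have slopes
\[2qk_j+1/n_j,\qquad k_{j+1}=p+(-1)^{n_j+1}k_j.\]
Here the $n_j$ are nonzero integers and $k_1$ is taken from an explicit
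list. There are several consequences.
\begin{enumerate}
\item Every middle tunnel can be slid into every $(1,1)$-torus of its knot,
so the two exceptions of \cite{GH} are unnecessary.
\item The constructions of \cite{CMsplit,CMiter} do not give all middle
tunnels. One must also split the upper and lower tunnels of torus knots.
\item A knot with a middle tunnel has at most two $(1,1)$-positions. For
the middle tunnels of \cite{CMsplit} there is only one, which answers the
question in Section~9 of that paper.
\item The conjecture of K. Morimoto, M. Sakuma, and Y. Yokota \cite{MSY} on
which twisted torus knots are $(1,1)$-knots is true. They proved it for a
family based on $T_{7,17}$, and R. Bowman, S. Taylor, and A. Zupan
\cite{BTZ} proved it when the number of twists is large.
\end{enumerate}
We do not determine how many middle tunnels one knot can have, nor exactly
when it has two $(1,1)$-positions.

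Like Goda and Hayashi, we compare two splitting surfaces by the method of
J. H. Rubinstein and M. Scharlemann \cite{RS}. The difference is that we
control all levels of a sweepout at once, an idea used for distance
estimates by T. Li \cite{Li} and others. Since the genus is $2$, only two
saddles matter, and they can be analyzed completely.

Section~\ref{sec:background} collects the results that we use, and
Section~\ref{sec:curves} gives the construction and states the main
theorem. Its proof occupies Sections~\ref{sec:levels}--\ref{sec:proof}.
The invariants are calculated in Section~\ref{sec:slopes}, by the method of
\cite{CMsplit,CMiter}, and the last two sections contain the applications.
We assume the language of \cite{CMtree}.

\section{Tunnels and $(1,1)$-positions}
\label{sec:background}

Let $S^3=H\cup_\Sigma H'$ be the genus-$2$ Heegaard splitting. A tunnel is
a nonseparating disk $\tau$ in $H$. Its knot $K=K_\tau$ is the core of the
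solid torus obtained by cutting $H$ along $\tau$, and $\tau$ is the only
nonseparating disk of $H$ that misses $K$. A \emph{cut disk} is a disk
$\lambda$ in $H$ that meets $K$ once. We write $J_\lambda$ for $H$ cut
along $\lambda$. The tunnel $\tau$ is regular exactly when $J_\lambda$ is
knotted for every cut disk, or equivalently, when the principal pair of
$\tau$ contains no primitive disk. Isotopies are understood to preserve $K$
whenever $K$ is present.

Let the standard torus bound solid tori $V$ and $V'$. The knot $T_{p,q}$
winds $p$ times around $V'$ and $q$ times around $V$. Signs are as in
\cite{CMsplit}, so parallel copies of it on the torus have linking number
$pq$. For coprime $p,q\geq2$, in either order, the \emph{parents} of
$(p,q)$ are the positive pairs $(p_1,q_1)$ and $(p_2,q_2)$ with sum $(p,q)$
and $|p_1q_2-p_2q_1|=1$.

Write $H=T_0\times I$, where $T_0$ is the standard torus minus an open
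disk. The product of $I$ with an essential arc of slope $(p,q)$ is
\emph{the middle tunnel of $T_{p,q}$}; this name is used whether or not it
is regular. Its principal pair consists of the middle tunnels of the
parents, and the slope of its last cabling is $p_1q_2+p_2q_1$
\cite{CMtorus}. Let $\tau(p,q)$ be the $(1,1)$-tunnel that joins $T_{p,q}$
to the core of $V'$.

We use the following facts.
\begin{enumerate}
\item[(F1)] A genus-$2$ splitting of a nontrivial knot exterior is strongly
irreducible. If a curve on a strongly irreducible Heegaard surface bounds
an embedded disk transverse to the surface, then it bounds a disk on one
side of the surface \cite[Lemma 2.2]{S}.
\item[(F2)] Let $(M,k)$ be $(H,K)$, or a solid torus with a trivial arc, or
a handlebody with $k$ empty. Let $F$ be a properly embedded orientable
surface with no closed components, such that $F-k$ is incompressible in
$M-k$. Unless each component of $F$ is a disk meeting $k$ at most once, $F$
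has a $\partial$-compressing disk missing $k$
\cite[Lemmas 2.4 and 3.1]{GH}.
\item[(F3)] An arc in a solid torus is trivial if its exterior is a
handlebody \cite{Gordon}.
\item[(F4)] Satellite knots have no regular tunnels \cite{MS}. A torus knot
has only one $(1,1)$-position (\cite{Morimoto}; see the introduction of
\cite{GH}). The tunnels of $T_{p,q}$ are the middle tunnel, $\tau(p,q)$,
and $\tau(q,p)$. The first two are equivalent exactly when
$q\equiv\pm1\pmod p$, that is, when some $p_i$ is $1$. Otherwise
$\tau(p,q)$ is neither simple nor equivalent to $\tau(q,p)$
\cite{BRZ,Moriah,CMtorus}.
\item[(F5)] Suppose that an annulus $X$ in a solid torus $M\subset S^3$
cuts off a solid torus $W$, and winds at least twice around $W$. Then $X$
is incompressible, since $S^3$ contains no punctured lens space. So $X$ is
$\partial$-parallel on the side opposite to $W$, and $M$ is isotopic
to~$W$.
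\end{enumerate}

\section{Splitting curves}
\label{sec:curves}

\begin{definition}
A simple closed curve $c$ in $\Sigma$ is a \emph{splitting curve} if
\begin{enumerate}
\item[(a)] it crosses the boundary of some disk of $H$ exactly once, and
\item[(b)] some solid torus $U\subset H'$, unknotted in $S^3$, meets
$\Sigma$ in an annular neighborhood of $c$, and $c$ winds at least twice
around $U$.
\end{enumerate}
We write $\F(c)$ for the set of disks of $H$ that meet $c$ once.
\end{definition}

By (a), there is a unique nonseparating disk $\lambda=\lambda_c$ of $H$
that misses $c$. For $\tau\in\F(c)$, the band sum of two copies of $\tau$
along $c$ separates $H$ into two solid tori. One contains $\tau$ and $c$,
and the other has core $K_\tau$ and meridian disk $\lambda$. Thus $\lambda$
is a cut disk for $K_\tau$, disjoint from $\tau$, and $c$ is a longitude of
$J_\lambda$. In particular $K_\lambda$ is a torus knot. Put
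\[V_c=J_\lambda\cup U,\qquad T_c=\partial V_c.\]

The choice of $U$ does not matter. Its frontier $B$ in $H'$ is an
incompressible annulus. A $\partial$-compression of $B$ yields a separating
disk, beyond which lies a nonseparating disk $E$ that misses $U$. The
frontier of any other choice of $U$ can be moved off $E$. By (F5), both
frontiers are then parallel to the same annulus in the boundary of $H'$ cut
along $E$. This also shows that the closure of $H'-U$ is $B\times I$ with a
$1$-handle attached. So it is a handlebody in which the core of $B$ is
primitive.

\begin{proposition}\label{prop:construction}
If $\tau\in\F(c)$, then $T_c$ is a $(1,1)$-torus for $K_\tau$, and $\tau$
is represented by a tunnel arc in $T_c$.
\end{proposition}

\begin{proof}
Since $c$ is a longitude of $J_\lambda$, $V_c$ is a solid torus isotopic to
$U$, hence unknotted. The band sum of $\tau$ along $c$ cuts off from $V_c$
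a ball in which $t=K_\tau\cap V_c$ is unknotted. The remaining arc of
$K_\tau$ has exterior $H'-U$ in the complementary solid torus, so it is
trivial by (F3).

The arc $t$ is parallel to an arc $s$ in the annulus $J_\lambda\cap T_c$.
Choose an arc $\gamma$ that completes $s$ to a core of this annulus. Then
$t\cup\gamma$ is isotopic to a core of $J_\lambda$, and $H$ is isotopic to
a regular neighborhood of $K_\tau\cup\gamma$.
\end{proof}

Our main result is the converse.

\begin{theorem}\label{thm:main}
Let $\tau$ be a regular tunnel. Every $(1,1)$-torus for $K_\tau$ is
isotopic to $T_c$ for some splitting curve $c$ that meets $\tau$ once.
\end{theorem}

We will recognize $T_c$ by the following lemma.

\begin{lemma}\label{lem:recognize}
Let $\lambda$ be a cut disk for $K=K_\tau$. Let $U\subset H'$ be a solid
torus that meets $\Sigma$ in an annulus $X$, disjoint from $\lambda$, whose
core $c$ winds at least twice around $U$. If $J_\lambda\cup U$ is isotopic
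to a solid torus of a $(1,1)$-position of $K$, then $c$ is a splitting
curve, $\tau\in\F(c)$, and $\lambda=\lambda_c$.
\end{lemma}

\begin{proof}
By (F5), $U$ is unknotted and $X$ is incompressible in $J_\lambda\cup U$.
By (F2), $X$ has a $\partial$-compressing disk missing $K$. This disk meets
$c$ once, so it lies in $J_\lambda$ rather than in $U$. It gives a
nonseparating disk of $H$ that misses $K$, and this must be $\tau$.
\end{proof}

\section{Level curves}
\label{sec:levels}

In this section and the next, $\tau$ is a regular tunnel of a hyperbolic
knot $K$. We fix a $(1,1)$-torus $T$, with solid tori $V_1$ and $V_2$, and
put $t_i=K\cap V_i$. An essential curve in $\Sigma$ is an
\emph{$H$-curve} if it bounds a disk in $H$ meeting $K$ at most once. It is
an \emph{$H'$-curve} if it bounds a disk in $H'$.

\begin{lemma}\label{lem:disks}
Let $x$ be an $H$-curve and $y$ an $H'$-curve.
\begin{enumerate}
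\item[(a)] They meet in at least two points.
\item[(b)] If they meet in two points, then $x$ bounds a cut disk.
\item[(c)] If both separate $\Sigma$, they meet in more than four points.
\end{enumerate}
\end{lemma}

\begin{proof}
The disk bounded by $x$ misses a nontrivial core of $H$, either $K$ or
some $K_\lambda$. So $x$ meets $y$, by (F1). If they met once, the band sum
of two copies of $y$ along $x$ would be an $H'$-curve missing $x$. This
proves~(a).

If (b) or (c) fails, then $x$ bounds a disk missing $K$. It represents a
nontrivial element of $\pi_1(H')$ that dies in the knot group. Read this
element from the intersections with $y$, in a basis $u,v$ adapted to $y$.
With two intersections it is $u^iv^j$ or $uv^iu^{\pm1}v^j$. With four
intersections between separating curves it is $u^iv^ju^{-i}v^{-j}$. Since
$uv^iuv^j=(uv^i)^2v^{j-i}$, in every case some pair of generators of the
knot group satisfies a nontrivial relation
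\[u^iv^j=1\quad\text{or}\quad u^iv^ju^{-i}v^k=1.\]
The group is a torsion-free Kleinian group. So some nonzero power of $u$
preserves the fixed set of $v$ at infinity, and $u$ and $v$ have a common
fixed point. This is impossible for a group of finite covolume.
\end{proof}

Let $P$ be the twice-punctured torus $T-K$. A curve in $P$ is
\emph{trivial} or \emph{peripheral} if it bounds a disk with no puncture or
one puncture, respectively, and is \emph{essential} otherwise. A peripheral
curve has linking number $\pm1$ with $K$. An essential separating curve
bounds a twice-punctured disk on one side and a one-holed torus on the
other. Counting Euler characteristic gives:
\begin{enumerate}
\item[(P)] If a pair of pants in $P$ has three essential boundary circles,
then two are parallel and nonseparating, and the third is separating.
\end{enumerate}

Let $f\colon S^3\to[0,1]$ be a sweepout by copies of $T$. Its extreme
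levels are spines, each consisting of a core of $V_i$ and an arc joining
that core to $t_i$. The rest of $S^3-K$ is $P\times(0,1)$. Points where
$\Sigma$ crosses a spine will count as extrema of $f|_\Sigma$. A
\emph{level curve} is a component of a level set of $f|_\Sigma$ that
contains no critical point. We regard it both as a curve in $\Sigma$ and,
by projection, as a curve in $P$. A position of $\Sigma$ is \emph{neutral}
if no level curve is an $H$-curve or an $H'$-curve.

\begin{lemma}\label{lem:neutral}
There is a neutral position in which $f|_\Sigma$ is a Morse function and
either
\begin{enumerate}
\item[(1)] the saddles are at distinct levels, or
\item[(2)] they are at distinct levels except for two, which lie in one
component $\Gamma$ of a level set. Perturbing their heights one way makes
an $H$-curve $x$ a level curve, and perturbing them the other way makes an
$H'$-curve $y$ a level curve.
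\end{enumerate}
\end{lemma}

\begin{proof}
Move $\Sigma$ by a generic isotopy in $S^3-K$, from the boundary of a thin
neighborhood of $K$ and its tunnel arc to the boundary of a thin
neighborhood of a spine of $H'$. At the start some level curve is an
$H$-curve, and at the end some level curve is an $H'$-curve. The two kinds
never occur together, by Lemma~\ref{lem:disks}(a).

At all but finitely many times, $f|_\Sigma$ is Morse with saddles at
distinct levels. At each remaining time there is one degeneracy: a birth or
death, a pair of critical points at one level, or a nongeneric intersection
with a spine (see \cite{RS,KS}). The set of isotopy classes of level curves
essential in $\Sigma$ can change only when two saddles in one component of
a level set exchange heights. So if (1) never occurs in a neutral position,
there is such an exchange with an $H$-curve on one side and an $H'$-curve
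on the other. The position at that moment is neutral, since each of its
level curves persists on both sides.
\end{proof}

\begin{lemma}\label{lem:levels}
In such a position, let $e$ be a level curve that is essential in $\Sigma$.
\begin{enumerate}
\item[(a)] The curve $e$ is essential in $P$.
\item[(b)] It is not isotopic in $P$ to a level curve that is inessential
in $\Sigma$.
\item[(c)] If $e$ and another level curve cobound an annulus in $\Sigma$
that misses $\Gamma$, then they are isotopic in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a level curve, $\Sigma$ and the level torus define the same framing.
Suppose that $e$ is trivial in $P$, or isotopic in $P$ to a level curve
that bounds a disk in $\Sigma$. Then $e$ bounds a disk in $S^3-K$ inducing
this framing, and the disk can be made transverse to $\Sigma$. By (F1),
this contradicts neutrality. This proves (b), and shows that level curves
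trivial in $P$ are inessential in $\Sigma$.

The usual innermost-disk isotopy therefore removes all such curves from any
one regular level, and it deletes only curves inessential in $\Sigma$. If
that level contained a peripheral curve, an innermost one would then bound
a cut disk. This proves (a).

For (c), cut the annulus along level curves into disks, annuli without
critical points, and pairs of pants with one saddle each. It suffices to
treat a pair of pants with two boundary curves $e,e'$ essential in $\Sigma$
and a third, $d$, inessential. These also bound a pair of pants in $P$. The
curve $d$ is not peripheral, since it does not link $K$. If it is trivial,
then $e$ and $e'$ are isotopic in $P$. If it is essential, two of the three
curves are isotopic by (P), and by (b) they are $e$ and $e'$.
\end{proof}

\section{Two intersection patterns}
\label{sec:patterns}

We now simplify the intersection of $\Sigma$ with one well-chosen level.

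\begin{lemma}\label{lem:annuli}
Suppose that each circle of $T\cap\Sigma$ is essential in $\Sigma$ and
bounds no disk in $H-K$, and that each component of $T\cap H$ missing $K$
is an annulus. Suppose also that the union of the components meeting $K$
either is a twice-punctured disk, or has two boundary circles that are not
parallel in $\Sigma$. Then an isotopy deletes from $T\cap H$ every
unpunctured annulus whose boundary circles are parallel in $\Sigma$,
leaving the other components unchanged.
\end{lemma}

\begin{proof}
Let $A$ be such an annulus, let $X\subset\Sigma$ be the annulus with the
same boundary, and let $W\subset H$ be bounded by $A\cup X$. By (F2), $A$
has a $\partial$-compressing disk $\Delta$ missing $K$. If $\Delta\subset
W$, then $W$ is a product between $A$ and $X$ that misses $K$.

Otherwise, the frontier of $W\cup N(\Delta)$ is a disk splitting $H$ into
two solid tori. One is isotopic to $W$, and one has core $K$. If
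$K\subset W$, then the components of $T\cap H$ that meet $K$ lie in $W$, so
their boundary circles are parallel. They therefore form a twice-punctured
disk, which is a meridian disk of $W$. But a core meets a meridian disk an
odd number of times. So in both cases $W$ is a solid torus missing $K$.

All components of $T\cap H$ in $W$ are annuli of the same kind. Taking an
innermost one, we may assume that $W\cap T=A$. By hypothesis $X$ is not
meridional on $W$. If it winds at least twice, then we are in the second
case, and $W$ is unknotted by (F5). A meridian disk of the other summand is
then a cut disk $\lambda$ with $J_\lambda$ unknotted, contrary to
regularity. So $X$ winds once. Push it across $W$, and repeat.
\end{proof}

\begin{proposition}\label{prop:patterns}
After isotopy, one of the following holds.
\begin{enumerate}
\item[(I)] $T\cap H$ is a twice-punctured disk $Q$. Its boundary is
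essential in $\Sigma$ and is neither an $H$-curve nor an $H'$-curve.
\item[(II)] $T\cap H$ consists of a cut disk $\lambda$ and a once-punctured
annulus $F$. The boundary circles $a$ and $b$ of $F$ are longitudes of
$J_\lambda$ and are not $H'$-curves. Some separating $H'$-curve $y$
separates $a$ from $b$ and meets $\partial\lambda$ twice.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the position given by Lemma~\ref{lem:neutral}.

\smallskip
\noindent\emph{Case 1: the saddles are at distinct levels.}
Since $\chi(\Sigma)=-2$, exactly two saddles have all three adjacent level
curves essential in $\Sigma$. The complement of thin pairs of pants around
them consists of three annuli. By Lemma~\ref{lem:levels}, each annulus
determines one essential isotopy class in $P$. By (P), exactly one of the
annuli has a separating class, and it runs from one pair of pants to the
other. Let $T$ be a regular level between these two saddles. It meets that
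annulus in an odd number of core curves. Let $s$ be one of them.

Remove the curves of $T\cap\Sigma$ that are trivial in $P$. Suppose that
some curve inessential in $\Sigma$ remains. An innermost one bounds a disk
in some $V_i-t_i$. It is essential in $P$ and not isotopic to $s$, so it is
a nonseparating curve in the one-holed torus bounded by $s$. Compressing
that one-holed torus gives a disk bounded by $s$, and (F1) contradicts
neutrality. So all remaining curves are essential in both surfaces.

The innermost curve that separates $P$ bounds a twice-punctured disk
$Q\subset H$. The number of separating curves is odd, so the region of $T$
just outside the outermost one lies in $H'$. Hence the other components of
$T\cap H$ are annuli. Apply Lemma~\ref{lem:annuli}.

Suppose that an annulus survives. Its boundary circles are not parallel in
$\Sigma$, so together with $\partial Q$ they represent all three annuli of
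$\Sigma$. Then $\Sigma-T$ consists of annuli and pairs of pants. By (F2),
$T\cap H$ is $\partial$-compressible. A $\partial$-compression of $Q$
produces cut disks. A $\partial$-compression of a surviving annulus
produces an essential disk missing $K$. Either way there is an $H$-curve in
$\Sigma-T$. It is parallel to a curve of $T\cap\Sigma$, contrary to
neutrality. So (I) holds.

\smallskip
\noindent\emph{Case 2: two saddles lie in $\Gamma$.}
The graph $\Gamma$ has two vertices of valence $4$, joined by four edges or
by two. Each vertex can be smoothed upward or downward. Let $L^+$ and $L^-$
be the results of smoothing both upward and both downward. Together they
form the boundary of a neighborhood $N$ of $\Gamma$ in $\Sigma$. Let $M$
and $M'$ be the two mixed smoothings. Since $x$ and $y$ are not level
curves of the neutral position, we may assume that $x\subset M$ and
$y\subset M'$. They can be drawn in $N$ to cross once along each edge that
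joins the two vertices and is used by both, and nowhere else.

If four edges join the vertices, then each curve in one pair of opposite
smoothings uses all four edges. Each smoothing in the other pair has two
components, and a component of one shares exactly one edge with a component
of the other. By Lemma~\ref{lem:disks}(a), the latter pair must be
$L^\pm$. If two edges join the vertices, then $\Gamma$ is a circle with two
loops attached, and each pair of opposite smoothings has four components in
all. So in both cases $N$ is a four-holed sphere. Its boundary circles are
essential in $\Sigma$, since otherwise $x$ and $y$ would lie in a pair of
pants and could be made disjoint. Thus $\Sigma-N$ consists of two annuli,
and Lemma~\ref{lem:levels}(c) applies to both.

Let $N'$ be a neighborhood of $\Gamma$ in its level torus. The two surfaces
are tangent at the vertices, so the same four smoothings can be drawn in
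$N'$, and $\partial N'$ is a pair of opposite smoothings. Now
$\chi(P-N')=0$. Therefore
\begin{equation}\label{eq:euler}
\text{$P-N'$ has a disk component, or two once-punctured disk components.}
\end{equation}
The curves of $L^\pm$ are essential in $P$, so $\partial N'=M\cup M'$.

Suppose that four edges join the vertices. In $N'$, each curve of $L^+$
crosses each curve of $L^-$ once, so they are not isotopic in $P$. Hence
one annulus of $\Sigma-N$ joins the two curves of $L^+$, and the other
joins those of $L^-$. Each of $x$ and $y$ separates $L^+$ from $L^-$ in
$N$, so each separates $\Sigma$. They meet four times, contrary to
Lemma~\ref{lem:disks}(c).

So $\Gamma$ is a circle with two loops $a$ and $b$. We have
\[\partial N'=a\cup b\cup x\cup y,\qquad
\partial N=a\cup b\cup a'\cup b',\]
where $a'$ and $b'$ come from $y$ by changing the smoothing at the vertex
of $a$ and of $b$, respectively. Each of the triples $(y,a,a')$ and
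$(y,b,b')$ bounds a pair of pants in both $N$ and $N'$. The curves $x$ and
$y$ meet twice in $\Sigma$. By Lemma~\ref{lem:disks}(b), $x$ bounds a cut
disk $\lambda$, so $\Lk(x,K)=\pm1$.

The curves $a$ and $b$ are essential in $P$, and $\Lk(y,K)=0$. So
\eqref{eq:euler} shows that $y$ bounds a disk component of $P-N'$.
Therefore, in $P$, $a'$ is isotopic to $a$, $b'$ is isotopic to $b$, and
$a$, $b$, and $x$ bound a pair of pants. Since $\Lk(x,K)$ is odd, $a$ and
$b$ are not isotopic in $P$. So the annuli of $\Sigma-N$ join $a$ to $a'$
and $b$ to $b'$. Thus $y$ separates $\Sigma$, with $a$ and $b$ on opposite
sides.

In a basis of $\pi_1(H')$ adapted to $y$, the curves $a$, $b$, and $x$ now
represent $u^p$, $v^q$, and $u^pv^q$ for some $p$ and $q$. The group of the
nontrivial knot $K_\lambda$ is $\langle u,v\mid u^pv^q\rangle$, so
$|p|,|q|\geq2$. In this group $a$ and $b$ are nontrivial central elements.
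So they are fibers of a torus knot exterior, and hence longitudes of
$J_\lambda$. Also, $\Lk(a,K)$ and $\Lk(b,K)$ are multiples of $p$ and $q$,
so neither $a$ nor $b$ is isotopic to $x$ in $P$. By (P), $x$ is
peripheral. It follows that $a\cup b$ cuts $P$ into two once-punctured
annuli.

Perturb $\Sigma$ so that $x$ is a level curve, and let $T$ be its level.
The other curves of $T\cap\Sigma$ come from level curves of the neutral
position, and can be drawn off $N$ and $N'$. By Lemma~\ref{lem:levels},
each is either trivial in both surfaces, or parallel in both to $a$, or
parallel in both to $b$. Remove the trivial ones. Then $x$ bounds a cut
disk in $T\cap H$. The adjacent region of $T$ lies in $H'$, so it does not
contain the second puncture. Hence copies of both $a$ and $b$ occur, and
the second puncture lies in an annulus $F$ bounded by one of each. The
other components of $T\cap H$ are unpunctured annuli with parallel boundary
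circles. Lemma~\ref{lem:annuli} removes them, giving (II).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

By (F4), $K$ is not a satellite knot. If it is a torus knot, then $\tau$ is
its middle tunnel and both parents are nontrivial knots. A curve in an end
of $T_0\times I$ with the slope of a parent is then a splitting curve
meeting $\tau$ once. Its torus $T_c$ is the only $(1,1)$-torus, by (F4).

So we may assume that $K$ is hyperbolic and apply
Proposition~\ref{prop:patterns}. Write
\[G_i=\Sigma\cap V_i,\qquad Y_i=H\cap V_i,\qquad Z_i=H'\cap V_i.\]
In both patterns $T\cap H'$ is incompressible in $H'$, so each $Z_i$ is a
genus-$2$ handlebody. Note also that $t_i$, being trivial, has no local
knots.

\smallskip
\noindent\emph{Pattern (I).}
This is the single-curve case, which was also studied in \cite{GH}. Each
$G_i$ is a one-holed torus and each $Y_i$ is a solid torus. Call side $i$
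\emph{inner} if $G_i$ has a $\partial$-compressing disk in $Y_i-t_i$, and
\emph{outer} if it has one in $Z_i$.

The surfaces $G_i$, $Q$, and $T\cap H'$ are incompressible in the sense of
(F2), since $\partial Q$ is neither an $H$-curve nor an $H'$-curve.
Applying (F2) to $G_i$ shows that each side is inner or outer. Applying it
to $Q$ and to $T\cap H'$ shows that some side is inner and some side is
outer. So we may number the sides so that side $1$ is inner and side $2$ is
outer.

The disk for side $1$ is a meridian disk of $Y_1$ that misses $t_1$, and it
meets $Q$ in one arc separating the punctures. Cutting $Y_1$ along it
leaves a ball in which $t_1$ is unknotted. This ball is a product
neighborhood of a cut disk $\lambda$. So $J_\lambda$ is obtained from $Y_2$
by adding a ball, missing $K$, along a disk in $Q$.

Cutting $Z_2$ along the disk for side $2$ leaves a solid torus $U$ that
meets $\Sigma$ in an annulus. Then $V_2$ is isotopic to $Y_2\cup U$, and
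hence to $J_\lambda\cup U$. The annulus is not meridional on $U$, since
$G_2$ is incompressible. It is not longitudinal, since $J_\lambda$ is
knotted and $V_2$ is not. Lemma~\ref{lem:recognize} applies.

\smallskip
\noindent\emph{Pattern (II).}
Here $G_1$, $G_2$, and $R=T\cap H'$ are pairs of pants, each bounded by
$a$, $b$, and $\partial\lambda$. If we ignore $K$, then $F$ is an annulus
in $J_\lambda$ with longitudinal boundary. So each $Y_i$ is a product
$F\times I$, whose other end is $G_i\cup\lambda$.

By (F2), $\lambda\cup F$ has a $\partial$-compressing disk $\Delta$ missing
$K$, say in $Y_1$. We claim that $t_1$ is vertical in the product $Y_1$. If
the arc $\Delta\cap F$ joins $a$ to $b$, then $\Delta$ is a meridian disk
of $Y_1$. It cuts $Y_1$ into a ball in which $t_1$ is unknotted, and the
claim follows. Otherwise both ends of the arc lie on one circle, say $a$,
and the arc cuts off the puncture of $F$. Since $\partial\Delta$ misses the
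longitude $b$, it bounds a disk in $\partial Y_1$ that meets $a$ in one
arc. So $\Delta$ cuts off a ball containing $t_1$, and $t_1$ is parallel to
an arc that crosses $a$ once. Again it is vertical. Thus $J_\lambda$ is
obtained from $Y_2$ by adding a collar on $F$ in which $K$ is vertical.

Let $D$ be the disk in $H'$ bounded by $y$. Since $R$ is incompressible, we
may assume that $D\cap R$ is one arc, which separates $a$ from $b$. Then
$D\cap V_2$ cuts $Z_2$ into solid tori $U_a$ and $U_b$, meeting $\Sigma$ in
annuli parallel to $a$ and $b$. So $V_2$ is isotopic to
$J_\lambda\cup U_a\cup U_b$.

Neither annulus is meridional on its solid torus. They cannot both wind at
least twice, since $\pi_1(V_2)$ is cyclic. They cannot both wind once,
since $J_\lambda$ is knotted. So one of $U_a$ and $U_b$ is a collar and can
be discarded, and Lemma~\ref{lem:recognize} applies to the other. This
completes the proof of Theorem~\ref{thm:main}.\qed

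\section{The invariants of middle tunnels}
\label{sec:slopes}

We first list the splitting curves. Fix coprime $p,q\geq2$, and let $A$ be
an annular neighborhood of $T_{p,q}$ in the standard torus. Let $J$ be a
collar on $A$ in $V$, let $U$ be the closure of $V-J$, and let $c$ be the
core of $J\cap U$. Take a trivial arc $t'$ in $V'$ with endpoints in $A$.
Put $H=J\cup N(t')$, and let $\lambda$ be a meridian disk of $N(t')$. We
consider two choices of $t'$.
\begin{enumerate}
\item[(i)] It is parallel to an arc in $\partial V'$ that crosses the
annulus $\partial V'-A$ once. Then $\lambda$ is the middle tunnel of
$T_{p,q}$.
\item[(ii)] For some disk $Q\subset A$ containing $\partial t'$, a meridian
disk of $V'$ misses $t'$ and meets $Q$ in one arc separating the points of
$\partial t'$. Then $t'$ and an arc in $Q$ form a core of $V'$, and
$\lambda=\tau(p,q)$.
\end{enumerate}
Each description determines the configuration up to homeomorphism. In (ii),
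this is because $(V',t',Q)$ is standard and a nonseparating curve in
$\partial V'-Q$ is determined by its slope. If some $p_i=1$, then the arc
in (i) closes up within $A$ to a longitude of $V'$, and the two
configurations coincide. We therefore reserve the term \emph{type~(ii)} for
the case $q\not\equiv\pm1\pmod p$.

\begin{proposition}\label{prop:standard}
Let $c$ be a splitting curve that is a nontrivial knot. Up to a
homeomorphism of $S^3$, possibly reversing orientation, $(H,c)$ is of type
(i) or (ii). Both disks of the principal pair of $\lambda_c$ lie in
$\F(c)$. Orient their knots so that their sum in $H_1(H)$ is $c$. Then
their linking numbers with $c$ are
\begin{enumerate}
\item[(i)] $qp_i$, for the middle tunnel of the parent $T_{p_i,q_i}$;
\item[(ii)] $q$ for the primitive disk, and $q(p-1)$ for the other.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $V=V_c$, and let $t'\subset V'$ be the arc dual to $\lambda=\lambda_c$.
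The exterior $W$ of $t'$ in $V'$ is the handlebody $H'-U$. The core
$\alpha$ of the frontier of $U$ and a meridian $\beta$ of $t'$ are
disjoint, nonparallel primitive curves in $\partial W$.

J. Berge \cite{Berge} classified such pairs. Either some disk of $W$ meets
each of $\alpha$ and $\beta$ once, or $W=S\times I$ for a one-holed torus
$S$, with $\beta\subset S\times\{0\}$ and $\alpha\subset S\times\{1\}$. The
first alternative is (i). In the second, surgery on $S\times\{0\}$ along
$\beta$ gives the disk $Q$ of (ii). The required meridian disk is
$e\times I$, where $e$ is an essential arc of $S$ missing $\beta$.

In type (i), $H=T_0\times I$ and $c$ is a $(p,q)$-curve in one end. Arcs
with the slopes of the parents cross it once. Since $c$ is homologous in
$V$ to $q$ times the core, it has linking number $qp_i$ with
$T_{p_i,q_i}$.

In type (ii), expand the loop formed by $t'$ until it fills $V'$. Then $H$
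is $V'$ together with a $1$-handle in $V$, whose cocore $\pi$ is primitive.
The handle is parallel, across a disk $E$ of $H'$, to an arc
$s\subset T_{p,q}$. The complementary arc $\gamma\subset T_{p,q}$ is short,
and $c$ runs once over the handle and once along $\gamma$. The disk
$\lambda$ is a meridian disk of $V'$ that misses $\gamma$ and meets $s$ in
$p$ points of the same sign.

Put $\rho_p=\lambda$. Obtain $\rho_{j-1}$ from $\rho_j$ by sliding its last
intersection with $s$ along $s$ and over the foot of the handle. The disks
$\rho_j$ are distinct, because they meet $\partial E$ algebraically $j$
times. Consecutive ones are disjoint, and all miss $\pi$. The disk $\rho_0$
misses $E$, so it is primitive by (F1). Thus the triples
$\{\pi,\rho_{j-1},\rho_j\}$ form a path in the tree of \cite{CMtree}, from
a primitive pair to $\lambda$. So the principal pair of $\lambda$ is
$\{\pi,\rho_{p-1}\}$.

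The disk $\pi$ meets $c$ once, and so does $\rho_{p-1}$, since it crosses
$\gamma$ once. The knot $K_\pi$ is the core of $V'$, which has linking
number $q$ with $c$. The two linking numbers add up to
$\Lk(K_\lambda,c)=pq$.
\end{proof}

\begin{proposition}\label{prop:fan}
Let $c$ be of type (i) or (ii), and let $\lambda=\lambda_c$. The disks of
$\F(c)$ outside the principal pair of $\lambda$ are exactly those obtained
from $\lambda$ by $d\geq1$ cablings that all retain $\lambda$ and have
slopes
\begin{equation}\label{eq:slopes}
m_j=2qk_j+\frac1{n_j},\qquad k_{j+1}=p+(-1)^{n_j+1}k_j
\qquad(1\leq j\leq d).
\end{equation}
Here the $n_j$ are arbitrary nonzero integers, and
$qk_1=\Lk(K_{\mu_1},c)$, where $\mu_1$ is the disk of the principal pair of
$\lambda$ that the first cabling retains.
\end{proposition}

\begin{proof}
Cutting $\Sigma$ along $c$ and $\partial\lambda$ gives a four-holed sphere.
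The disks of $\F(c)$ correspond to the arcs in it that join the two copies
of $c$. Indeed, such an arc closes up across $c$ to a meridian of
$J_\lambda$ in exactly one way. Disjoint arcs correspond to disjoint disks.
The arcs form one parity class of slopes, two being disjoint when their
determinant is $\pm2$. By expansion in continued fractions with even
entries, any two are joined by a sequence of successively disjoint arcs.

So each disk in question is the end of a path without backtracking
$\mu_0,\mu_1,\dots,\mu_{d+1}$ in $\F(c)$, where $\{\mu_0,\mu_1\}$ is the
principal pair of $\lambda$. Passing to $\mu_{j+1}$ is a cabling that
retains $\{\lambda,\mu_j\}$ and replaces $\mu_{j-1}$. Let $\sigma_j$ be the
band sum of two copies of $\mu_j$ along $c$. The neighbors of $\mu_j$ in
$\F(c)$ correspond to the arcs that miss $\mu_j$ and separate the two
copies of $\partial\lambda$. So the possibilities for $\mu_{j+1}$ are
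precisely the images of $\mu_{j-1}$ under $n_j\neq0$ half-twists along
$\sigma_j$.

The disk $\sigma_j$ splits $H$ into solid tori with cores $K_j=K_{\mu_j}$
and $K_\lambda$, the latter parallel to $c$. Orient $K_j$ so that
$K_{j-1}=\pm(K_\lambda-K_j)$ in $H_1(H)$. Propositions 5.1 and 6.1 of
\cite{CMsplit}, whose proofs use only the linking number of the two cores,
give the slope of $\mu_{j+1}$ as $2\Lk(K_j,c)+1/n_j$. As in \cite{CMiter},
the new knot is the sum or the difference of the cores, according as $n_j$
is odd or even:
\[K_{j+1}=K_\lambda+(-1)^{n_j+1}K_j.\]
Since $\Lk(K_\lambda,c)=pq$, putting $\Lk(K_j,c)=qk_j$ gives
\eqref{eq:slopes}.
\end{proof}

\begin{theorem}\label{thm:slopes}
Let $\tau$ be a regular tunnel. Then $K_\tau$ is a $(1,1)$-knot if and only
if $\tau$ or its mirror image is obtained from a tunnel $\lambda$ of some
$T_{p,q}$, with $p,q\geq2$ in either order, by $d\geq1$ cablings that all
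retain $\lambda$ and have the slopes \eqref{eq:slopes}, where either
\begin{enumerate}
\item[(i)] $\lambda$ is the middle tunnel, the first cabling also retains
the middle tunnel of the parent $T_{p_i,q_i}$, and $k_1=p_i$; or
\item[(ii)] $\lambda=\tau(p,q)$ with $q\not\equiv\pm1\pmod p$, and $k_1$ is
$1$ or $p-1$ according as the first cabling does or does not retain the
primitive disk of the principal pair of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition is sufficient by Propositions~\ref{prop:construction},
\ref{prop:standard}, and~\ref{prop:fan}. Conversely,
Theorem~\ref{thm:main} gives a splitting curve $c$ with $\tau\in\F(c)$. It
is a nontrivial knot because $\tau$ is regular. The same propositions give
the conclusion, unless $\tau$ is in the principal pair of $\lambda_c$.

In that event regularity excludes type (ii), so $\tau$ is the middle tunnel
of a torus knot. We may then choose $c$ as at the beginning of
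Section~\ref{sec:proof}, so that $\lambda_c$ is in the principal pair of
$\tau$.
\end{proof}

Since $\lambda$ belongs to the principal pair of $\tau$, and the invariants
of all tunnels of torus knots are listed in \cite{CMtorus}, the criterion
is a finite check on the invariants of $\tau$.

Type (i) gives the splittings and iterated splittings of
\cite{CMsplit,CMiter}. For example, $p=4$, $q=3$, $k_1=3$, and $n_1=1$ give
the slope $19$ of the mirror image of the Goda-Hayashi-Ishihara tunnel.
Type (ii) gives more.

\begin{corollary}
For each $n\neq0$, there is a middle tunnel with slope sequence $[1/3]$,
$3$, $3$, $24+1/n$ that does not arise by splitting or iterated splitting
in the sense of \cite{CMsplit,CMiter}.
\end{corollary}

\begin{proof}
By \cite{CMtorus}, $\tau(7,2)$ has slopes $[1/3]$, $3$, $3$, and its
predecessor is $\tau(5,2)$. Apply type (ii) with $k_1=6$ and $d=1$. The
resulting principal pair is $\{\tau(7,2),\tau(5,2)\}$. Neither disk is
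primitive, so the tunnel is regular. By (F4), neither is the middle tunnel
of a torus knot. But every tunnel constructed in \cite{CMsplit,CMiter} has
one in its principal pair.
\end{proof}

\section{The number of $(1,1)$-positions}
\label{sec:positions}

In the notation of Proposition~\ref{prop:fan}, put $L(c)=\Lk(K_{\mu_1},c)$.
Once $\lambda$ and $\mu_1$ are given, this number determines $c$. Indeed,
two curves that miss $\lambda$ and meet each of $\mu_0$ and $\mu_1$ once
differ by Dehn twists along $\partial\mu_0$ and $\partial\mu_1$. These
twists change $\Lk(K_{\mu_1},c)$ and $\Lk(K_{\mu_0},c)$ independently by
$\pm1$, and for a splitting curve the two numbers have sum $pq$.

\begin{lemma}\label{lem:two}
Let $c$ and $c'$ be distinct splitting curves with
$\lambda_c=\lambda_{c'}=\lambda$, a tunnel of a nontrivial knot. Suppose
that $\tau\in\F(c)\cap\F(c')$ is not in the principal pair of $\lambda$.
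Then $|L(c)-L(c')|=1$, and $K_\tau$ is a torus knot.
\end{lemma}

\begin{proof}
After a reflection if necessary, $K_\lambda=T_{p,q}$ with $p,q\geq2$. The
cabling sequence from $\lambda$ to $\tau$ is unique, so
\[2L(c)+1/n_1=2L(c')+1/n_1'.\]
As $L(c)\neq L(c')$, we may assume that $L(c')=L(c)+1$, $n_1=1$, and
$n_1'=-1$. By induction using \eqref{eq:slopes}, every $n_j$ is $1$, every
$n_j'$ is $-1$, and
\[m_j=L(c)+L(c')+2(j-1)pq.\]

Consecutive integers have no common factor. So one of the curves belongs to
the ordered pair $(p,q)$ and the other to $(q,p)$. By (F4), both are then
of type (i), and $\{L(c),L(c')\}=\{qp_i,pq_{i'}\}$. We may take $i=i'$. For
the two parents are different knots unless both are trivial, and in that
case $p_1=p_2$ or $q_1=q_2$.

The $m_j$ are now the slopes of the cablings that lead from $\lambda$ to
the middle tunnel of $T_{p_i+dp,\,q_i+dq}$. The binary invariants agree as
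well; when both parents are trivial, $\lambda$ is simple and the choice of
$\mu_1$ is not recorded. By the parametrization of \cite{CMtree}, $\tau$ is
that tunnel.
\end{proof}

\begin{theorem}\label{thm:positions}
A knot with a regular tunnel $\tau$ has at most two $(1,1)$-positions, up
to isotopy. It has at most one unless both knots of the principal pair of
$\tau$ are torus knots.
\end{theorem}

\begin{proof}
By (F4), we may assume that $K_\tau$ is not a torus knot. Each position is
some $T_c$ with $\tau\in\F(c)$. As in the proof of
Theorem~\ref{thm:slopes}, $\lambda_c$ is a tunnel of a torus knot and lies
in the principal pair of $\tau$. By Lemma~\ref{lem:two}, it determines $c$.
\end{proof}

For the construction of \cite{CMsplit} we can say more.

\begin{theorem}\label{thm:onestep}
Let $\tau$ be a regular tunnel whose principal pair consists of the middle
tunnels $\lambda$ of $T_{p,q}$ and $\nu$ of its parent $T_{p',q'}$. Then
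$K_\tau$ is a $(1,1)$-knot if and only if the last cabling is a splitting,
that is, has slope
\[2pq'+1/n\quad\text{or}\quad 2qp'+1/n\]
for some $n\neq0$. In that case $K_\tau$ has exactly one $(1,1)$-position.
In particular, this holds for all the Goda-Hayashi-Ishihara examples.
\end{theorem}

\begin{proof}
Splittings give $(1,1)$-knots, by \cite{CMsplit} or
Theorem~\ref{thm:slopes}. If $K_\tau$ is a torus knot, the slope is
$pq'+qp'=2pq'\pm1$ and uniqueness is (F4). Assume that it is not.

In $H=T_0\times I$ there are four evident splitting curves, of slopes
$(p,q)$ and $(p',q')$ in the two ends. We claim that any splitting curve
$c$ with $\tau\in\F(c)$ is one of them. We know that $\lambda_c$ is
$\lambda$ or $\nu$.

If $\lambda_c=\lambda$, then $c$ is of type (i). The parents of $T_{p,q}$
are different knots, since $T_{p',q'}$ is nontrivial. So $L(c)$ is $qp'$ or
$pq'$, and $c$ is one of the two $(p,q)$-curves.

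If $\lambda_c=\nu$, then $\lambda\in\F(c)$ by Proposition~\ref{prop:fan}.
The disk $\lambda$ also meets both $(p',q')$-curves once, and their values
of $L$ are consecutive. No integer differs by $1$ from both values, so by
Lemma~\ref{lem:two}, $c$ is one of these curves. This proves the claim.

The last disk $\sigma_d$ in the proof of Proposition~\ref{prop:fan} is
therefore a drop or lift disk $\sigma$ of \cite{CMsplit}, and the last
cabling is a splitting. We may position $H$ as neighborhoods of $K_\lambda$
and $K_\nu$ on opposite sides of a level torus $T$, joined by a vertical
handle that meets $T$ in $\sigma$. Two of the four curves miss $\sigma$,
and both meet $\tau$ once. By Lemma~\ref{lem:two}, no other splitting curve
does. For each of the two, $J_{\lambda_c}$ is isotopic to the half of $H$
containing $c$, and $V_c$ is isotopic to the solid torus on that side of
$T$. So every $(1,1)$-torus is isotopic to $T$.
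\end{proof}

\section{Twisted torus knots}
\label{sec:twisted}

For coprime $p,q\geq2$, let $K(p,q;r)$ be obtained from $T_{p,q}$ by
putting $r$ full twists in two adjacent strands. The following settles the
conjecture of \cite{MSY}; see also \cite[Conjecture 2.1]{Vafaee}.

\begin{theorem}
The knot $K(p,q;r)$ has a $(1,1)$-position if and only if
$p\equiv\pm1\pmod q$, or $q\equiv\pm1\pmod p$, or $|r|\leq1$.
\end{theorem}

\begin{proof}
Let $\tau_0$ be the middle tunnel of $T_{p,q}$ in $H=T_0\times I$, and let
$\{\lambda,\nu\}$ be its principal pair. The twisting disk can be taken to
be $e\times I$, where $e$ is an arc that crosses both strands and runs
along the tunnel arc between them. It misses $\lambda$ and $\nu$, and
differs from $\tau_0$. So it is the product disk $\rho$ of slope
$(p_1-p_2,q_1-q_2)$, which is the disk replaced in the cabling that
produces $\tau_0$.

Twisting $H$ along $\rho$ carries $\tau_0$ to a tunnel $\tau_r$ of
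$K(p,q;r)$, disjoint from $\lambda$ and $\nu$. If either congruence holds,
then $\lambda$ or $\nu$ is primitive, and $K(p,q;r)$ is a $(1,1)$-knot.

Otherwise $\tau_r$ is regular, with principal pair $\{\lambda,\nu\}$. The
slope of $\tau_0$ is $m=p_1q_2+p_2q_1$. Each full twist along $\rho$ shifts
slopes by $2$, so $\tau_r$ has slope $m\pm2r$. By
Theorem~\ref{thm:onestep}, its knot is a $(1,1)$-knot exactly when this
slope has the form $m\pm1+1/n$. The integers of that form are $m-2$, $m$,
and $m+2$.
\end{proof}

\end{document}
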